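\documentclass[letterpaper, 11pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\QC}{\mathcal{Q}}

\title{The Growth of the Dilatation of the Douady--Earle Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K^*(K)$ be the largest dilatation that the Douady--Earle extension of a circle homeomorphism can have, given that the homeomorphism has some $K$-quasiconformal extension. The known upper bounds for $K^*(K)$ are exponential in $K$. We show that $K^*(K)$ is comparable, up to absolute constants, to $K^{-1}e^{\kappa\sqrt K}$, where $\kappa=\frac{\pi^2}{4}+\frac{3\pi}{2\sqrt2}\arctan\sqrt2$. We find the Lipschitz constants of the extension and of its inverse to the same precision, and we show that closed surfaces already realize these rates. We also prove that the linearized barycenter extends every $K$-quasiconformal map of the Riemann sphere to an equivariant $K$-bi-Lipschitz diffeomorphism of hyperbolic $3$-space. This replaces the classical constant $K^{3/2}$ by the optimal one.
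\end{abstract}

\section{Introduction}

In this paper we determine how much the barycentric extension of Douady and Earle \cite{DE} can distort the hyperbolic plane. This extension is the standard way to choose a quasiconformal map in a Teichm\"uller class that is real-analytic and respects all M\"obius symmetries. The choice increases the dilatation, and we find the exact order of the increase.

Let $\sigma$ be normalized arc length on $S^1=\partial\DD$, and let $b_\zeta(w)=\log\frac{|\zeta-w|^2}{1-|w|^2}$ be the Busemann function at $\zeta\in S^1$. To an orientation-preserving homeomorphism $\phi$ of $S^1$ we attach the function
\[
R_\phi(z,w)=\int_{S^1} b_{\phi(\zeta)}(w)\,e^{-b_\zeta(z)}\,d\sigma(\zeta)
\]
on $\DD\times\DD$. The Douady--Earle extension $E\phi$ sends $z$ to the point at which $R_\phi(z,\cdot)$ is minimized. It is a diffeomorphism of $\DD$, and we write $\lambda_1(\phi,z)\geq\lambda_2(\phi,z)>0$ for the singular values of its derivative at $z$, measured in the hyperbolic metric. Let $\QC(K)$ be the set of those $\phi$ that have a $K$-quasiconformal extension to $\DD$, and put
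\[
K^*(K)=\sup\frac{\lambda_1}{\lambda_2}\ ,\qquad L^+(K)=\sup\lambda_1\ ,\qquad L^-(K)=\sup\frac1{\lambda_2}\ ,
\]
where the suprema run over $\phi\in\QC(K)$ and $z\in\DD$. These are the worst possible values of the maximal dilatation of $E\phi$, the Lipschitz constant of $E\phi$, and the Lipschitz constant of $(E\phi)^{-1}$. We write $A\asymp B$ when $A/B$ lies between two positive absolute constants. The following is our main result:

\begin{thm}\label{thm:main}
Let $\kappa=\frac{\pi^2}{4}+\frac{3\pi}{2\sqrt2}\arctan\sqrt2=5.6506\ldots$. For all $K\geq1$,
\[
K^*(K)\asymp\frac{e^{\kappa\sqrt K}}{K}\ ,\qquad
L^+(K)\asymp\frac{e^{\pi^2\sqrt{K/8}}}{\sqrt K}\ ,\qquad
L^-(K)\asymp\frac{e^{\pi^2\sqrt K/4}}{\sqrt K}\ .
\]
\end{thm}

The problem of estimating $K^*(K)$ starts with Douady and Earle. They proved that $K^*(K)\leq4\cdot10^8e^{35K}$, and that $K^*(K)\leq K^{3+\epsilon}$ for $K$ close to $1$. Partyka \cite{Pa1,Pa2} obtained better explicit bounds, which tend to $1$ as $K\to1$; see also \cite{SZ}. Hu and Muzician \cite{HM1} bounded the logarithm of the dilatation of $E\phi$ linearly in terms of the cross-ratio distortion norm of $\phi$. That norm can be comparable to $K$, and to our knowledge no upper bound for $K^*(K)$ better than $e^{CK}$ was known. In the other direction, Hu and Muzician \cite{HM2} announced that the extension of a very simple quasisymmetric map is far from extremal. Theorem~\ref{thm:main} shows that the true growth is slower than every exponential in $K$ and faster than every power of $K$. We have not tried to compute the implied constants, so the theorem adds nothing when $K$ is near $1$.

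By conformal naturality, $E$ provides a preferred diffeomorphism between any two marked closed hyperbolic surfaces of the same genus. The worst case is already visible there:

\begin{cor}\label{cor:closed}
Consider all pairs of marked closed hyperbolic surfaces, of any genus, whose Teichm\"uller distance is at most $r$. The supremum of the maximal dilatations of their Douady--Earle maps is $K^*(e^{2r})$, and is therefore comparable to $\exp(\kappa e^r-2r)$.
\end{cor}

Our second result concerns the linearization of the barycenter on the sphere $S^2$, which is the visual extension of vector fields. Following work of Ahlfors \cite{Ah}, Thurston \cite{Th} and Reimann \cite{Re} integrated this linearization along a quasiconformal flow. In the form given by McMullen (\cite{Mc}, Theorem 2.5 and Appendix B), their construction extends a $K$-quasiconformal map of $S^2$ to a $K^{3/2}$-bi-Lipschitz map of hyperbolic space. We show that the same construction loses nothing:

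\begin{thm}\label{thm:flow}
Every $K$-quasiconformal homeomorphism $\phi$ of $S^2$ extends to a volume-preserving diffeomorphism $\Phi$ of hyperbolic $3$-space that is $K$-bi-Lipschitz. If $\gamma$ and $\gamma'=\phi\gamma\phi^{-1}$ are both M\"obius transformations, then $\Phi\gamma\Phi^{-1}=\gamma'$. For no $K>1$ can the bi-Lipschitz constant be lowered.
\end{thm}

In particular, hyperbolic $3$-manifolds whose groups are $K$-quasiconformally conjugate are $K$-bi-Lipschitz.

Our setup resembles Jacobs's treatment of rational maps \cite{Ja}. He minimizes an averaged function $R_F$ on hyperbolic space, shows that the minimizers are conjugates for which a measure on the sphere is balanced, and expresses the derivatives of $R_F$ as moments at the origin. The function $R_\phi$ is the part of $R_F$ that depends on the target coordinate, with source and target allowed to move separately. At a balanced representative, the second derivatives of $R_\phi$ are two moment matrices, and the distortion of $E\phi$ is governed by their determinants. The barycenter and the formula for the derivative of $E\phi$ are due to Douady and Earle. Luo \cite{Lu} bounded the first of the two matrices by a length--area argument for rational maps of $S^2$, and the use of the Dirichlet integral to constrain boundary correspondences goes back to Beurling and Ahlfors \cite{BA}.

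The new step is to bound both determinants by integrals of a single monotone function, which we call the profile of $\phi$. Quasiconformality imposes a Sturm--Liouville inequality on the profile, and the resulting extremal problem can be solved exactly. The solution also tells us which maps are worst. For $K^*(K)$ they come from affine stretches of the domain
\begin{equation}\label{eq:domain}
\{s^2+t^2<2\}\cup\{s^2+2t^2<3\}\subseteq\RR^2\ ,
\end{equation}
and $\kappa$ is $\pi/4$ times the area of this domain.

Section~\ref{sect:bg} recalls the barycentric extension and two facts from potential theory. In Section~\ref{sect:bp} we construct the profile of a balanced map. Section~\ref{sect:asymp} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:closed}. Section~\ref{sect:flow} treats flows on $S^2$ and proves Theorem~\ref{thm:flow}.

\section{Background and Notation}\label{sect:bg}

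\subsection{Fundamental Objects}

Let $n$ be $1$ or $2$. We give the unit ball $\BB^{n+1}\subseteq\RR^{n+1}$ the hyperbolic metric $2|dw|/(1-|w|^2)$, and we give $S^n$ its rotation-invariant probability measure $\sigma$. When $n=1$ we identify $\RR^2$ with $\CC$ and write $\DD=\BB^2$. With $b_\zeta$ as above, the visual measure seen from $z\in\BB^{n+1}$ is $e^{-nb_\zeta(z)}d\sigma(\zeta)$. For a homeomorphism $\phi$ of $S^n$, set
\[
R_\phi(z,w)=\int_{S^n}b_{\phi(\zeta)}(w)\,e^{-nb_\zeta(z)}\,d\sigma(\zeta)\ .
\]

The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. Throughout Sections~\ref{sect:bp} and \ref{sect:asymp} we write
\[
u=\frac\pi2\sqrt K\ .
\]

\subsection{Conformal Barycenters}

We use the following results from \cite{DE}. The function $R_\phi(z,\cdot)$ has exactly one critical point $E\phi(z)$, and this point is its minimum. The map $E\phi$ is real-analytic, and $E(\gamma_1\phi\gamma_2)=\gamma_1\circ E\phi\circ\gamma_2$ for all M\"obius transformations $\gamma_1,\gamma_2$ of the ball. When $n=1$, the map $E\phi$ is a diffeomorphism of $\DD$ with boundary values $\phi$. Moreover, if $\phi_j\to\phi$ uniformly, then $E\phi_j\to E\phi$ locally uniformly with all derivatives.

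We call $\phi$ \emph{balanced} if $\int\phi\,d\sigma=0$, and we define the moment matrices
\[
M=I-\int_{S^n}\phi(\zeta)\phi(\zeta)^\top d\sigma\ ,\qquad B=\int_{S^n}\phi(\zeta)\,\zeta^\top d\sigma\ .
\]
The matrix $M$ is positive definite. Since $b_\zeta(w)=-2\langle\zeta,w\rangle+2(|w|^2-\langle\zeta,w\rangle^2)+O(|w|^3)$, we have
\begin{equation}\label{eq:taylor}
R_\phi(z,w)=-2\Big\langle\int\phi\,d\sigma,w\Big\rangle+2\langle Mw,w\rangle-4n\langle Bz,w\rangle+O(|z|^3+|w|^3)\ .
\end{equation}
So $\phi$ is balanced exactly when $E\phi(0)=0$. In that case the implicit function theorem gives
\begin{equation}\label{eq:derivative}
D(E\phi)(0)=nM^{-1}B\ .
\end{equation}
The class $\QC(K)$ is preserved by composition with conformal automorphisms of $\DD$ on either side. Hence, in the definitions of $K^*(K)$ and $L^\pm(K)$, it is enough to consider balanced maps $\phi$ and the point $z=0$.

\subsection{Potential Theory in the Plane}

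The Dirichlet integral is quasi-invariant: if $f:\DD\to\DD$ is $K$-quasiconformal and $V$ is Lipschitz on $\DD$, then $V\circ f\in W^{1,2}(\DD)$ and
\begin{equation}\label{eq:dirichlet}
\int_\DD|\nabla(V\circ f)|^2\leq K\int_\DD|\nabla V|^2\ .
\end{equation}
We also need the Ahlfors estimate for harmonic measure:

\begin{prop}[\cite{GM}, Theorem IV.6.1]\label{prop:ahlfors}
Let $\Omega$ be a Jordan domain containing $0$, let $s_0>0$, and let $F\subseteq\partial\Omega\cap\{\re z\geq s_0\}$. Suppose that for $0<s<s_0$ the set $\Omega\cap\{\re z=s\}$ is a segment of length $\ell(s)$ separating $0$ from $F$. Then the harmonic measure of $F$ at $0$ is at most
\[
\frac8\pi\exp\left(-\pi\int_0^{s_0}\frac{ds}{\ell(s)}\right)\ .
\]
\end{prop}

\section{Basic Properties of Balanced Maps}\label{sect:bp}

In this section $n=1$, and $\phi\in\QC(K)$ is balanced.

\subsection{Two Determinants}

Put $\alpha=\det M$ and $\beta=\det B$. A version of the formula for $\beta$ below underlies the proof in \cite{DE} that $E\phi$ is a diffeomorphism.

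\begin{lemma}\label{lem:determinants}
With integrals taken over $(S^1)^3$ with respect to $\sigma^3$,
\begin{align*}
\alpha&=\frac1{24}\iiint\prod_{i<j}|\phi(\zeta_i)-\phi(\zeta_j)|^2\ ,\\
\beta&=\frac1{24}\iiint\prod_{i<j}|\zeta_i-\zeta_j|\cdot|\phi(\zeta_i)-\phi(\zeta_j)|\ .
\end{align*}
Moreover, $\lambda_1(\phi,0)\leq1/\alpha$ and $1/\lambda_2(\phi,0)\leq1/\beta$.
\end{lemma}

\begin{proof}
For two triples of bounded functions, the Cauchy--Binet formula reads
\[
\det\Big(\int f_ig_j\,d\sigma\Big)=\frac16\iiint\det\big(f_i(\zeta_k)\big)\det\big(g_j(\zeta_k)\big)\ .
\]
Take $f=(1,\re\phi,\im\phi)$ and $g=(1,\re\zeta,\im\zeta)$. Since $\phi$ is balanced, the left side is $\beta$. Each determinant on the right is twice the signed area of a triangle inscribed in $S^1$, so its absolute value is half the product of the side lengths. The two signs agree because $\phi$ preserves cyclic order. This proves the formula for $\beta$.

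Taking $g=f$ computes the determinant of $I-M$ in the same way. This $2\times2$ matrix has trace $1$, so it has the same determinant as $M$.

Finally, $\|M\|\leq1$ and $\|B\|\leq1$, and an invertible $2\times2$ matrix $A$ satisfies $\|A^{-1}\|=\|A\|/|\det A|$. The last assertion now follows from (\ref{eq:derivative}).
\end{proof}

\subsection{The Profile}

A balanced map with small $\alpha$ or $\beta$ sends most of the circle close to two points. The function $X$ in the next theorem records the rate at which this happens. Roughly, $\phi$ stays at distance at least $e^{-a}$ from the two points on a set of measure $e^{-X(a)}$.

Call $G:[0,\infty)\to[0,\infty)$ a \emph{test function} if it is Lipschitz, nondecreasing and eventually constant, with $G(0)=0$.

\begin{thm}\label{thm:profile}
There is a smooth nonincreasing function $X:[0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{eq:moments}
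\int_0^\infty e^{-X(a)-2a}\,da\leq C\alpha\ ,\qquad\int_0^\infty e^{-X(a)-a}\,da\leq C\beta\ ,
\end{equation}
and such that every test function $G$ satisfies
\begin{equation}\label{eq:energy}
\int_0^\infty(G^2)'(a)\,X(a)\,da\leq u^2\int_0^\infty G'(a)^2\,da\ .
\end{equation}
\end{thm}

We first choose the two points. Let $\eta=1/48$, and let $I_\zeta$ be the closed arc of length $2\eta$ centered at $\zeta$.

\begin{lemma}\label{lem:poles}
There are points $\zeta_1,\zeta_2\in S^1$, with images $p_i=\phi(\zeta_i)$, such that:
\begin{enumerate}
\item $|p_1-p_2|\geq1$;
\item the arcs $\phi(I_{\zeta_1})$ and $\phi(I_{\zeta_2})$ have length less than $1/2$;
\item the functions $\delta(\zeta)=|\phi(\zeta)-p_1|\,|\phi(\zeta)-p_2|$ and $W(\zeta)=|\zeta-\zeta_1|\,|\zeta-\zeta_2|$ satisfy
\[
\int W\delta^2\,d\sigma\leq C\alpha\ ,\qquad\int W\delta\,d\sigma\leq C\beta\ .
\]
\end{enumerate}
\end{lemma}

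\begin{proof}
The function $|\phi(\zeta_1)-\phi(\zeta_2)|^2$ is at most $4$, and its mean is $2$ because $\phi$ is balanced. Thus (1) holds on a set of pairs of measure at least $1/3$.

By Fubini's theorem, the mean length of $\phi(I_\zeta)$ is $2\eta$. This length is therefore at least $1/2$ on a set of measure at most $4\eta=1/12$. It follows that the set $Z$ of pairs satisfying both (1) and (2) has measure at least $1/6$.

For a pair in $Z$ we have $\zeta_2\notin I_{\zeta_1}$, so $|\zeta_1-\zeta_2|\geq c$. Restrict the first two variables in Lemma~\ref{lem:determinants} to $Z$. This gives
\[
\iint_Z\left(\frac1\alpha\int\delta^2\,d\sigma+\frac1\beta\int W\delta\,d\sigma\right)d\sigma(\zeta_1)\,d\sigma(\zeta_2)\leq C\ .
\]
For some pair in $Z$ the integrand is at most $6C$. Since $W\leq4$, that pair satisfies (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $\omega_+$ and $\omega_-$ be the preimages under $\phi$ of the midpoints of the two arcs joining $p_1$ to $p_2$. By Lemma~\ref{lem:poles}(1), each midpoint is at arc distance at least $1/2$ from $p_1$ and from $p_2$. By Lemma~\ref{lem:poles}(2), the points $\omega_\pm$ are then at arc distance at least $\eta$ from $\zeta_1$ and from $\zeta_2$. They separate $\zeta_1$ from $\zeta_2$, so $|\omega_+-\omega_-|\geq c$. Define
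\[
\xi(z)=\log\frac{|z-\omega_-|}{|z-\omega_+|}\ ,\qquad\xi^*(w)=\log\frac{|w-p_2|}{|w-p_1|}\ .
\]
Each of these is the real part of a conformal map from $\DD$ onto a horizontal strip of width $\pi$.

On $S^1$, the function $\xi^*\circ\phi$ is positive on one of the open arcs between $\omega_+$ and $\omega_-$, and negative on the other. Its absolute value $g=|\xi^*\circ\phi|$ increases from $0$ to $\infty$ along each of the four arcs that run from a point $\omega_\pm$ to an adjacent point $\zeta_i$. One of the two factors of $\delta$ is always at least $1/2$, so
\begin{equation}\label{eq:deltag}
\delta\geq\tfrac14e^{-g}\ .
\end{equation}
For $a>0$, let
\[
X_0(a)=\min\{|\xi(\zeta)|\ :\ \zeta\in S^1,\ g(\zeta)\leq a\}\ .
\]
This function is finite, nonnegative and nonincreasing. We first prove (\ref{eq:moments}) and (\ref{eq:energy}) for $X_0$.

Fix $a>0$ and let $\zeta$ attain the minimum. It lies on one of the four arcs. Let $\omega\in\{\omega_+,\omega_-\}$ be the initial point of that arc, and let $\omega'$ be the other point of $\{\omega_+,\omega_-\}$. Then
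\[
|\zeta-\omega|\geq e^{-X_0(a)}|\zeta-\omega'|\ ,\qquad|\zeta-\omega|+|\zeta-\omega'|\geq c\ ,
\]
and hence $|\zeta-\omega|\geq ce^{-X_0(a)}$. We have $g\leq a$ on the subarc from $\omega$ to $\zeta$, and $W\geq c$ within arc distance $\eta/2$ of $\omega$. Therefore $\int_{\{g\leq a\}}W\,d\sigma\geq ce^{-X_0(a)}$. For $k=1,2$, inequality (\ref{eq:deltag}) now yields
\[
\int W\delta^k\,d\sigma\geq c\int We^{-kg}\,d\sigma=c\int_0^\infty ke^{-ka}\int_{\{g\leq a\}}W\,d\sigma\,da\geq c\int_0^\infty e^{-X_0(a)-ka}\,da\ .
\]
Together with Lemma~\ref{lem:poles}(3), this gives (\ref{eq:moments}) for $X_0$.

Next, let $G$ be a test function, extended to an odd function on $\RR$. The function $G\circ\xi^*$ is constant near $p_1$ and near $p_2$, so it is Lipschitz on $\overline\DD$. Computed in the strip, its Dirichlet integral is $2\pi\int_0^\infty G'^2$. Let $f$ be a $K$-quasiconformal extension of $\phi$, and set $U=G\circ\xi^*\circ f$. Then $U$ is continuous on $\overline\DD$, and (\ref{eq:dirichlet}) gives
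\[
\int_\DD|\nabla U|^2\leq2\pi K\int_0^\infty G'^2\ .
\]

To bound this integral from below, we view $U$ as a function on the strip with horizontal coordinate $\xi$. Let $g_1(t)$ and $g_2(t)$ be the values of $g$ at the two ends of the vertical segment $\{\xi=t\}$. The values of $U$ at these ends have opposite signs, and their absolute values are $G(g_1(t))$ and $G(g_2(t))$. For almost every $t$, the function $U$ is absolutely continuous on the segment, which has length $\pi$. By the Cauchy--Schwarz inequality,
\[
\int_\DD|\nabla U|^2\geq\frac1\pi\int_\RR\big(G(g_1)+G(g_2)\big)^2\,dt\geq\frac4\pi\int_\RR\int_0^{\min(g_1(t),g_2(t))}(G^2)'(a)\,da\,dt\ .
\]
If $|t|<X_0(a)$, then $\min(g_1(t),g_2(t))>a$. The right side is thus at least $\frac8\pi\int_0^\infty(G^2)'X_0\,da$. Since $u^2=\pi^2K/4$, comparing the two bounds gives (\ref{eq:energy}) for $X_0$.

Finally, let $\chi$ be a smooth probability density supported in $[1,2]$, and put
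\[
X(a)=\int X_0(a+s)\chi(s)\,ds\ .
\]
Then $X$ is smooth and nonincreasing on $[0,\infty)$, and $X_0(a+2)\leq X(a)\leq X_0(a)$ for $a>0$. The upper bound preserves (\ref{eq:energy}). The lower bound preserves (\ref{eq:moments}), with a larger $C$.
\end{proof}

\section{Asymptotic Behavior}\label{sect:asymp}

\subsection{The Upper Bounds}

Define
\[
h(\tau)=\begin{cases}\dfrac3{1+2\tau^2}\ ,&0\leq\tau\leq1\ ,\\[9pt]\dfrac2{1+\tau^2}\ ,&\tau\geq1\ .\end{cases}
\]
Then
\begin{equation}\label{eq:kappa}
u\int_0^\infty h(\tau)\,d\tau=u\left(\frac3{\sqrt2}\arctan\sqrt2+\frac\pi2\right)=\kappa\sqrt K\ .
\end{equation}
By Lemma~\ref{lem:determinants}, the three upper bounds in Theorem~\ref{thm:main} are consequences of the following:

\begin{thm}\label{thm:upper}
If $\phi\in\QC(K)$ is balanced, then
\[
\frac1{\alpha\beta}\leq\frac C{u^2}\,e^{\kappa\sqrt K}\ ,\qquad\frac1\alpha\leq\frac Cu\,e^{\pi u/\sqrt2}\ ,\qquad\frac1\beta\leq\frac Cu\,e^{\pi u/2}\ .
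\]
\end{thm}

Let $X$ be given by Theorem~\ref{thm:profile}. We use the classical Riccati substitution to turn the family of inequalities (\ref{eq:energy}) into one linear relation along the graph of $X$.

\begin{lemma}\label{lem:riccati}
There is a smooth function $a:[0,\infty)\to[0,\infty)$ with $a(0)=0$ and $a'>0$ such that $x(\tau)=X(a(\tau))$ satisfies
\begin{equation}\label{eq:linear}
a'(\tau)+\tau^2|x'(\tau)|=u\ ,\qquad\lim_{\tau\to\infty}x(\tau)=0\ .
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ solve $u^2G''=X'G$ with $G(0)=0$ and $G'(0)=1$. Let $[0,a_1)$ be the largest interval on which $G'>0$. On this interval the function $T=G/(uG')$ satisfies
\[
uT'=1+|X'|T^2\ ,\qquad T(0)=0\ .
\]
We claim that $T\to\infty$ at $a_1$. If $a_1<\infty$, this holds because $G(a_1)>0=G'(a_1)$. If $a_1=\infty$, it holds because $T'\geq1/u$. So $T$ is a diffeomorphism from $[0,a_1)$ onto $[0,\infty)$. Its inverse $a(\tau)$ satisfies the first equation in (\ref{eq:linear}).

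For $0<a_0<a_1$, the function $G(\min(\cdot,a_0))$ is a test function. Integrating by parts twice,
\begin{align*}
\int_0^{a_0}(G^2)'X&=G(a_0)^2X(a_0)-u^2\int_0^{a_0}GG''\\
&=G(a_0)^2X(a_0)-u^2G(a_0)G'(a_0)+u^2\int_0^{a_0}G'^2\ .
\end{align*}
Now (\ref{eq:energy}) says that $X(a_0)\leq u/T(a_0)$. In other words $x(\tau)\leq u/\tau$, which tends to $0$.
\end{proof}

We will average over the parameter $\tau$. By a \emph{weight} we mean a continuous, piecewise smooth, nondecreasing function $N$ on $[0,\infty)$ with $N(0)=0$, $N(\infty)=1$ and $N'(\tau)\leq10/(1+\tau^2)$.

\begin{lemma}\label{lem:jensen}
For every weight $N$,
\[
\frac1\alpha\leq\frac Cu\exp\int_0^\infty\big(N|x'|+2(1-N)a'\big)\,d\tau\ ,\qquad
\frac1\beta\leq\frac Cu\exp\int_0^\infty\big(N|x'|+(1-N)a'\big)\,d\tau\ .
\]
\end{lemma}

\begin{proof}
Let $k$ be $1$ or $2$. Since $x(\tau)=\int_\tau^\infty|x'|$ and $a(\tau)=\int_0^\tau a'$, Fubini's theorem gives
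\[
\int_0^\infty(x+ka)\,dN=\int_0^\infty\big(N|x'|+k(1-N)a'\big)\,d\tau\ .
\]
By (\ref{eq:linear}) we have $u\leq(1+\tau^2)(a'+|x'|)$, and so $N'\leq10(a'+|x'|)/u$. Applying Jensen's inequality and then changing variables from $\tau$ to $a$, we obtain
\[
\exp\left(-\int_0^\infty(x+ka)\,dN\right)\leq\int_0^\infty e^{-x-ka}\,dN\leq\frac{10}u\int_0^\infty e^{-X(a)-ka}\big(1+|X'(a)|\big)\,da\ .
\]
Integration by parts shows that
\[
\int_0^\infty e^{-X-ka}|X'|\,da=\int_0^\infty e^{-ka}(e^{-X})'\,da\leq k\int_0^\infty e^{-X-ka}\,da\ .
\]
Both assertions now follow from (\ref{eq:moments}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In each case we choose the weights so that the integrand in Lemma~\ref{lem:jensen} is a multiple of $a'+\tau^2|x'|$.

For the bound on $1/\alpha$, take $N=2\tau^2/(1+2\tau^2)$. By (\ref{eq:linear}) the integrand is $2u/(1+2\tau^2)$, whose integral is $\pi u/\sqrt2$.

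For the bound on $1/\beta$, take $N=\tau^2/(1+\tau^2)$. The integrand is $u/(1+\tau^2)$, whose integral is $\pi u/2$.

For the product, apply the first inequality of Lemma~\ref{lem:jensen} to $N_1$ and the second to $N_2$, where
\[
N_1=\min\left(1,\frac{3\tau^2}{1+2\tau^2}\right)\ ,\qquad N_2=\max\left(0,\frac{\tau^2-1}{\tau^2+1}\right)\ .
\]
Treating $\tau\leq1$ and $\tau\geq1$ separately, one finds
\[
N_1+N_2=\tau^2h\ ,\qquad2(1-N_1)+(1-N_2)=h\ .
\]
The sum of the two integrands is therefore $uh$, and (\ref{eq:kappa}) completes the proof.
\end{proof}

\subsection{The Bounds are Attained}

We use three domains $\Omega$ in the $(s,t)$-plane. Each is symmetric about both axes. Its boundary in the first quadrant is parametrized by the slope $\tau=t/s\in[0,\infty]$. Along this arc $s$ decreases, $t$ increases, and
\begin{equation}\label{eq:boundary}
s\,ds+\rho(\tau)\,t\,dt=0
\end{equation}
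for a function $\rho$ with values in $\{1,2\}$. The three cases are:
\begin{enumerate}
\item the ellipse $s^2+2t^2<1$, for which $\rho=2$;
\item the disc $s^2+t^2<1$, for which $\rho=1$;
\item the domain (\ref{eq:domain}), for which $\rho=2$ when $\tau<1$ and $\rho=1$ when $\tau>1$.
\end{enumerate}
In each case, put
\[
P=\int_0^\infty\frac{\rho\,d\tau}{1+\rho\tau^2}\ ,\qquad Q=\int_0^\infty\frac{d\tau}{1+\rho\tau^2}\ .
\]
Both numbers lie between $1$ and $3$.

Let $\Omega_1=\{(\sqrt Ks,t):(s,t)\in\Omega\}$ and $\Omega_2=\{(s,\sqrt Kt):(s,t)\in\Omega\}$. The linear map $A(\sqrt Ks,t)=(s,\sqrt Kt)$ from $\Omega_1$ to $\Omega_2$ is $K$-quasiconformal. Let $\psi_j:\DD\to\Omega_j$ be the Riemann map with $\psi_j(0)=0$ and $\psi_j'(0)>0$. We define $\phi\in\QC(K)$ to be the boundary map of $\psi_2^{-1}\circ A\circ\psi_1$.

\begin{thm}\label{thm:lower}
If $K$ exceeds an absolute constant, then this map $\phi$ satisfies
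\[
\lambda_1(\phi,0)\geq\frac cu\,e^{uP}\ ,\qquad\frac1{\lambda_2(\phi,0)}\geq\frac cu\,e^{uQ}\ .
\]
\end{thm}

\begin{proof}
The map $\phi$ commutes with the reflections in both axes and preserves each quadrant. In particular it is balanced, and $M$ and $B$ are diagonal.

Let $(s,t)$ be the boundary point of $\Omega$ with slope $\tau\in(0,\infty)$. Define
\[
x(\tau)=u\int_0^s\frac{ds}t\ ,\qquad a(\tau)=u\int_0^t\frac{dt}s\ ,
\]
where the integrals are taken along the boundary in the first quadrant. Thus $x(\infty)=0$ and $a(0)=0$. From (\ref{eq:boundary}) we get $d\tau=(1+\rho\tau^2)\,dt/s$ and $ds/t=-\rho\,dt/s$. Hence $a'=u/(1+\rho\tau^2)$ and $x'=-\rho a'$. Because $1\leq\rho\leq2$, it follows that
\begin{equation}\label{eq:PQ}
x+2a\geq\int_0^\infty\rho\,a'\,d\tau=uP\ ,\qquad x+a\geq\int_0^\infty a'\,d\tau=uQ\ .
\end{equation}

Let $\theta\in(0,\pi/2)$ be given by $\psi_1(e^{i\theta})=(\sqrt Ks,t)$. The part of $\partial\Omega_1$ with first coordinate at least $\sqrt Ks$ has harmonic measure $\theta/\pi$ at $0$. The vertical cross-section of $\Omega_1$ through a boundary point $(\sqrt Ks',t')$ has length $2t'$. So Proposition~\ref{prop:ahlfors} gives $\theta\leq8e^{-x}$.

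The same argument applies to $\Omega_2$ with the axes exchanged. It shows that the arc distance from $\phi(e^{i\theta})$ to $i$ is at most $8e^{-a}$, so that $0\leq\re\phi(e^{i\theta})\leq8e^{-a}$. Combining these two estimates with (\ref{eq:PQ}), we obtain for all $\theta\in(0,\pi/2)$
\[
\big(\re\phi(e^{i\theta})\big)^2\leq\min\left(1,\frac{Ce^{-uP}}\theta\right)\ ,\qquad\re\phi(e^{i\theta})\leq\min\left(1,\frac{Ce^{-uQ}}\theta\right)\ .
\]
Integrating in $\theta$ and using the symmetries gives
\[
m:=\int(\re\phi)^2\,d\sigma\leq Cue^{-uP}\ ,\qquad\int|\re\phi|\,d\sigma\leq Cue^{-uQ}\ .
\]
For large $K$ we therefore have $m\leq1/\pi$.

Now $M=\diag(1-m,m)$ and $B=\diag(B_1,B_2)$, where
\[
0<B_1=\int\re\phi\cdot\re\zeta\,d\sigma\leq Cue^{-uQ}\ .
\]
Since $1-|\im\phi|\leq(\re\phi)^2$, the other entry satisfies
\[
B_2=\int|\im\phi|\,|\im\zeta|\,d\sigma\geq\frac2\pi-m\geq\frac1\pi\ .
\]
By (\ref{eq:derivative}), $D(E\phi)(0)=\diag\big(B_1/(1-m),\,B_2/m\big)$, and both estimates follow.
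\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\pi u/\sqrt2=\pi^2\sqrt{K/8}$ and $\pi u/2=\pi^2\sqrt K/4$. The upper bounds thus follow from Theorem~\ref{thm:upper} and Lemma~\ref{lem:determinants}.

When $K$ is bounded, the identity map gives the lower bounds. When $K$ is large, we apply Theorem~\ref{thm:lower}. The ellipse has $P=\pi/\sqrt2$, which gives the bound for $L^+(K)$. The disc has $Q=\pi/2$, which gives the bound for $L^-(K)$. For the domain (\ref{eq:domain}) we have $(1+\rho)/(1+\rho\tau^2)=h(\tau)$, so $u(P+Q)=\kappa\sqrt K$ by (\ref{eq:kappa}). This gives the bound for $K^*(K)$.
\end{proof}

On the boundary of (\ref{eq:domain}) one has $s^2=h(\tau)$. The area of that domain is therefore $2\int_0^\infty h=4\kappa/\pi$, as stated in the introduction.

\subsection{Closed Surfaces}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Put $K=e^{2r}$. Two surfaces at Teichm\"uller distance at most $r$ are related by a $K$-quasiconformal map, and its lift to $\DD$ has boundary values in $\QC(K)$. So the supremum is at most $K^*(K)$.

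Conversely, let $\phi\in\QC(K)$ be balanced, and let $f$ be a $K$-quasiconformal extension with Beltrami coefficient $\mu$. Surface groups are residually finite, so there are torsion-free cocompact Fuchsian groups $\Gamma_j$ whose Dirichlet domains centered at $0$ exhaust $\DD$. Let $\mu_j$ be the $\Gamma_j$-invariant Beltrami coefficient that agrees with $\mu$ on the Dirichlet domain of $\Gamma_j$. Let $f_j$ be the quasiconformal self-map of $\DD$ with coefficient $\mu_j$ that agrees with $f$ at $1$, $i$ and $-1$. Then $f_j$ descends to a $K$-quasiconformal map between closed hyperbolic surfaces.

The coefficients $\mu_j$ converge to $\mu$ almost everywhere. By compactness of normalized $K$-quasiconformal maps and the convergence theorem for complex dilatations (\cite{LV}, Chapter IV, \S5), the maps $f_j$ converge to $f$ uniformly on $\overline\DD$. The dilatation of $E(f_j|_{S^1})$ at $0$ then converges to that of $E\phi$. Taking the supremum over $\phi$ and applying Theorem~\ref{thm:main} finishes the proof.
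\end{proof}

\section{Case Study: Flows on the Riemann Sphere}\label{sect:flow}

We now take $n=2$. Perturb the identity map of $S^2$ in the direction of a vector field $v$. Since $M=\frac23I$ for the identity, (\ref{eq:taylor}) shows that the point $E\phi(0)$ moves with Euclidean velocity $\frac34\int v\,d\sigma$. The \emph{visual extension} is the unique operator $v\mapsto\ex(v)$, from continuous vector fields on $S^2$ to vector fields on $\BB^3$, that commutes with all M\"obius transformations and satisfies
\[
\ex(v)(0)=\frac34\int_{S^2}v\,d\sigma\ .
\]
We recall the construction of Thurston and Reimann.

\begin{prop}[\cite{Re}; \cite{Mc}, Appendices A and B]\label{prop:reimann}
The operator $\ex$ is linear. Its values are smooth and divergence-free for the hyperbolic metric, and it takes each conformal vector field to the corresponding Killing field.

Let $\phi$ be a $K$-quasiconformal map of $\widehat\CC$ fixing $0,1,\infty$, with Beltrami coefficient $\mu$. For $0\leq t\leq1$, let $\phi_t$ be the quasiconformal map fixing $0,1,\infty$ whose coefficient is $\mu_t=\tanh(t\artanh|\mu|)\,\mu/|\mu|$. Then $\partial_t\phi_t=v_t\circ\phi_t$ for a continuous family of vector fields $v_t$ with
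\[
\|\bar\partial v_t\|_\infty\leq\tfrac12\log K\ .
\]
The fields $\ex(v_t)$ integrate to diffeomorphisms $\Phi_t$ of $\BB^3$ with $\Phi_0=\mathrm{id}$, and $\Phi_t$ extends continuously to $S^2$ with boundary values $\phi_t$.
\end{prop}

The constant $K^{3/2}$ corresponds to the bound $3\|\bar\partial v\|_\infty$ for the rate at which $\ex(v)$ stretches tangent vectors. Restricting $\ex(v)$ to a geodesic gives the sharp rate:

\begin{lemma}\label{lem:strain}
Let $v$ be a continuous vector field on $S^2$ whose distributional derivative $\bar\partial v$ is bounded, and let $V=\ex(v)$. Then every hyperbolic unit tangent vector $T$ satisfies
\[
|\langle\nabla_TV,T\rangle|\leq2\|\bar\partial v\|_\infty\ .
\]
\end{lemma}

\begin{proof}
By naturality we may assume that $T$ is based at $0$ and points toward the north pole $e$. Use the stereographic coordinate $z=\exp(s+i\theta)$, in which $e$ corresponds to $\infty$. Then
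\[
\langle\zeta,e\rangle=\tanh s\ ,\qquad d\sigma=\frac1{4\pi}\sech^2s\,ds\,d\theta\ .
\]
Write $v=v(z)\,\partial/\partial z$, and let
\[
p(s)=\frac1{2\pi}\int_0^{2\pi}\re\frac{v(z)}z\,d\theta
\]
be the mean of the $s$-component of $v$ over a circle of latitude. We have
\[
\left|\tfrac12(\partial_s+i\partial_\theta)\big(v(z)/z\big)\right|=|\bar\partial v|\ ,
\]
and the $\theta$-derivative has mean zero on each circle. It follows that $p$ is Lipschitz with constant $2\|\bar\partial v\|_\infty$.

Parametrize the geodesic through $T$ by arc length $r$, and let $q(r)$ be the hyperbolic inner product of $V$ with its unit tangent vector. Then $\langle\nabla_TV,T\rangle=q'(0)$. The hyperbolic metric at $0$ is twice the Euclidean one, and $\langle v,e\rangle=\sech^2s\cdot\re(v(z)/z)$. Hence
\[
q(0)=\frac32\int_{S^2}\langle v,e\rangle\,d\sigma=\frac34\int_\RR p(s)\sech^4s\,ds\ .
\]
Translation by $r$ along the geodesic acts on the sphere by $s\mapsto s+r$. By naturality,
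\[
q(r)=\frac34\int_\RR p(s+r)\sech^4s\,ds\ .
\]
The function $\frac34\sech^4s$ is a probability density, so $q$ is also Lipschitz with constant $2\|\bar\partial v\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
After composing with a M\"obius transformation, we may assume that $\phi$ fixes $0,1,\infty$. Let $\Phi=\Phi_1$ be given by Proposition~\ref{prop:reimann}. It extends $\phi$, and it preserves volume because the fields $\ex(v_t)$ are divergence-free.

Let $Y$ be a nonzero tangent vector, and let $T_t$ be the unit vector in the direction of $D\Phi_t(Y)$. By Lemma~\ref{lem:strain},
\[
\left|\frac d{dt}\log|D\Phi_t(Y)|\right|=\big|\langle\nabla_{T_t}\ex(v_t),T_t\rangle\big|\leq\log K\ .
\]
Integrating over $[0,1]$ gives $K^{-1}|Y|\leq|D\Phi(Y)|\leq K|Y|$.

Suppose that $\gamma$ and $\phi\gamma\phi^{-1}$ are M\"obius transformations. Then $\mu$ is $\gamma$-invariant, and so is $\mu_t$. Thus $\gamma_t=\phi_t\gamma\phi_t^{-1}$ is a $C^1$ path of M\"obius transformations. Differentiating the relation $\gamma_t\phi_t=\phi_t\gamma$ gives
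\[
v_t=(\gamma_t)_*v_t+\dot\gamma_t\circ\gamma_t^{-1}\ .
\]
Applying $\ex$ shows that $\ex(v_t)$ satisfies the same identity on $\BB^3$. So $\gamma_t\Phi_t\gamma^{-1}$ and $\Phi_t$ solve the same differential equation with the same initial value. They are therefore equal, and $t=1$ gives $\Phi\gamma\Phi^{-1}=\gamma'$.

To see that the constant is optimal, take $\phi(z)=z|z|^{K-1}$, and let $\Psi$ be any $L$-bi-Lipschitz extension of $\phi$. Let $o_r$ be the center of the ideal triangle with vertices $0$, $e^r$ and $\infty$. The distance from $o_0$ to $o_r$ is $r+O(1)$ as $r\to\infty$. By the stability of quasi-geodesics, $\Psi(o_r)$ lies within a distance of $o_{Kr}$ that is bounded independently of $r$. Hence $Kr\leq Lr+O(1)$, and so $L\geq K$.
\end{proof}

\end{document}
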